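\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\K}{\mathcal K}
\newcommand{\Kt}{\widetilde{\mathcal K}}
\newcommand{\N}{\mathcal N}
\newcommand{\C}{\mathbb C}
\newcommand{\hk}{\hat\kappa}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pol}{pol}

\begin{document}

\title{Conservation laws and symmetries of scalar evolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
First, we prove that the canonical integrability conditions for a scalar
evolution equation of any order $n\geq2$ are sufficient: an equation satisfying
them is linearizable, or has symmetries of arbitrarily high order, or is the
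potential form of an equation which has them. This applies to every equation
with conservation laws of arbitrarily high order. For each $n$, finitely many of
the conditions imply the rest.
Second, we show that the last alternative cannot be omitted: we give a rational
third order equation with conservation laws of arbitrarily high order and no
symmetry of order greater than three.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a holomorphic function, and consider the evolution equation
\begin{equation}\label{eq}
u_t=F(x,u,u_1,\dots,u_n),\qquad u_i=\partial^iu/\partial x^i,\quad n\geq2 .
\end{equation}
If it has symmetries \cite{IS80}, or conservation laws \cite{SS82}, of
arbitrarily high order, then certain functions computed recursively from $F$,
the canonical densities, are conserved. In this case we call \eqref{eq}
\emph{formally integrable}. The classification of integrable equations rests on
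these necessary conditions \cite{MSS91}. The integrability of an equation found
in this way has then to be confirmed separately, see \cite[\S1.2]{MS12},
\cite[\S2.2.4]{HS19}.

We show that the conditions are sufficient. If the canonical conservation laws
have unbounded order, then \eqref{eq} has symmetries of arbitrarily high order,
possibly after a contact transformation followed by the single substitution
$v=u_1$ (Theorem \ref{thmS}). If they have bounded order, then \eqref{eq} is
linearizable (Theorem \ref{thmC}). Moreover, for each $n$ only finitely many
conditions need to be checked, so that two conservation laws of different,
sufficiently high orders already force these conclusions (Theorem \ref{thmF}).

For a Hamiltonian equation one passes from conservation laws to symmetries by
applying the Hamiltonian operator. The theory of rational pseudodifferential
operators of Carpentier, De Sole and Kac \cite{CDK12} was developed to allow this
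operator to be non-local \cite{DK13}. Our results describe what remains true when
no such operator is given. Sufficiency was known for classes of equations of
orders $2$, $3$ and $5$, by inspection of lists \cite{MSS91,MS12}. In arbitrary
order, Sanders and Wang \cite{SW98} proved that a homogeneous polynomial equation
of positive weight with one higher symmetry has infinitely many. Bilge and
Mizrahi \cite{BM16} found the top terms of a class of formally integrable
non-polynomial equations of order at most $15$. We assume neither polynomiality,
nor homogeneity, nor the existence of a symmetry.

The substitution $v=u_1$ is really needed. The equation
\begin{equation}\label{ex}
8u_t=\frac1{x^2}+\frac{12u_1}{x}-\frac{9(xu_2-u_1)^2}{x^6u_3^2}
\end{equation}
has conservation laws of arbitrarily high order, but no symmetry of order
greater than $3$ (Theorem \ref{thmE}). Thus neither formal integrability nor an
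infinite family of conservation laws implies the existence of higher symmetries
in the literal sense.

In the proofs we perturb $u$ by formal high frequency waves, and obtain the
symmetries as the residue of the interaction of two waves with opposite
frequencies. A single wave is the formal eigenfunction of Chen, Lee and Liu
\cite{CLL79}. The use of resonances goes back to Zakharov and Schulman
\cite{ZS80}. At the zero solution our denominators are those of the symbolic
method of \cite{SW98,MN02}, and their irreducibility was studied by Beukers
\cite{Be97}. Symmetries depending on potentials were considered in \cite{SS90}.

\section{Canonical conservation laws}\label{sec2}

Fix a point of the infinite jet space where $\partial F/\partial u_n\neq0$, and
let $\K$ be the field of germs at this point of meromorphic functions of $x$ and
finitely many $u_i$. The derivation
$D=\partial/\partial x+\sum u_{i+1}\partial/\partial u_i$ has constants $\C$.
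For $f\in\K$ let $f'=\sum(\partial f/\partial u_i)D^i$ and $\ord f=\ord f'$, and
let $f''(a,b)$, $f'''(a,b,c)$ be the higher Fr\'echet derivatives. Put
$X_Gf=f'G$, $X=X_F$ and $L=X-F'$. A \emph{symmetry} is an element $G\in\K$ with
$LG=0$, and a \emph{conserved density} is an element $f\in\K$ with $Xf\in D\K$.
Thus neither depends explicitly on $t$.

Integration by parts gives, with $\gamma=\delta f/\delta u$ and some
$\tau_k\in\K$,
\begin{equation}\label{parts}
f'a=\gamma a+D\sum_k\tau_kD^ka,\qquad
f''(a,b)=a\,\gamma'b+D\sum_{k,l}\frac{\partial\tau_k}{\partial u_l}D^ka\,D^lb .
\end{equation}
If $f$ is conserved, we call $\ord\gamma$ the \emph{order} of the conservation
law. Linearizing the identity $X\gamma+F'^*\gamma=0$ we get
\begin{equation}\label{hess}
\ord\big(X(\gamma')+\gamma'F'+F'^*\gamma'\big)\leq2n .
\end{equation}
In particular, $\ord\gamma>n$ is possible only for odd $n$.

Choose $\rho\in\K$ with $\rho^{-n}=\partial F/\partial u_n$. Given a series $p$
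as below, let $\psi=\psi(z)$ be a symbol with $D\psi=p\psi$. The map
$P\mapsto P\psi$ is a bijection from the skewfield $\K((D^{-1}))$ onto
$\K((z^{-1}))\psi$, taking order to degree in $z$. We require
\begin{equation}\label{pq}
p=\sum_{j\geq-1}\rho_jz^{-j},\quad\rho_{-1}=\rho,\qquad
q:=F'\psi/\psi=z^n+\sum_{j\geq-1}\sigma_jz^{-j}.
\end{equation}
The coefficient of $z^{n-1-j}$ in $q$ expresses $\rho_j$ in terms of $F$ and the
$\sigma_i$ with $i<j$.

\begin{definition}
Equation \eqref{eq} is \emph{formally integrable} if the equations
\begin{equation}\tag{$C_j$}
X\rho_j=D\sigma_j,\qquad j\geq-1,
\end{equation}
can be solved successively for $\sigma_j\in\K$. The $\rho_j$ are the
\emph{canonical densities}, and we put $\gamma_j=\delta\rho_j/\delta u$.
\end{definition}

The constants in the $\sigma_j$ are immaterial, since the substitution
$z\mapsto z+cz^{1-n-j}$ adds $nc$ to $\sigma_j$ and does not change the earlier
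$\sigma_i$. By induction, all $\rho_j,\sigma_j$ are polynomials in the $u_k$,
$k>n$, with coefficients holomorphic on one polydisc. So we are free to move the
base point.

For a formally integrable equation we put $X\psi=q\psi$. Then $X$ commutes with
$D$, and $L\psi=0$. The operator $R\in\K((D^{-1}))$ defined by $R\psi=z\psi$
commutes with $L$; it is the usual formal symmetry. For $r=r_mz^m+\dots$ we have
\begin{equation}\label{lead}
L(r\psi)=\big(-n\rho^{-1}(Dr_m)z^{m+n-1}+\dots\big)\psi .
\end{equation}
Hence $L(r\psi)=O(z^{k+n-1})\psi$ implies $r\in\C((z^{-1}))+O(z^k)$.

\begin{theorem}\label{thmF}
For each $n\geq2$ there is an integer $N(n)$ such that \eqref{eq} is formally
integrable as soon as it satisfies $(C_j)$ for $j<N(n)$, or has a symmetry of
order at least $N(n)$, or has two conservation laws of different orders, both at
least $N(n)$.
\end{theorem}

\begin{proof}
Let $\mathcal B$ be the algebra of partial differential polynomials, over
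$\C[x,u,\dots,u_n]$, in an indeterminate function $F$, with $\rho^{\pm1}$
adjoined. If $(C_j)$ holds, then \eqref{parts} for $f=X\rho_j$ gives
$\partial\sigma_j/\partial u_k=\tau_k$, and $D\sigma_j=f$ then gives
$\partial\sigma_j/\partial x$. By induction, when the earlier conditions hold,
the variational derivative of $X\rho_j$ is the value of a universal polynomial
$O_j$ over $\mathcal B$ in the $\sigma_i$, $i<j$, and the $u_k$, $k>n$.
Equation $(C_j)$ is solvable if and only if this value is zero. As the constants
in the $\sigma_i$ are arbitrary, this means that all coefficients of $O_j$ vanish
on $F$. By the Ritt--Raudenbush theorem \cite{Kol73}, the radical differential
ideals of $\mathcal B$ satisfy the ascending chain condition. This proves the
first case.

The other two reduce to it by the standard argument \cite{MSS91}. Let $P=G'$ for
a symmetry of large order $m$, or $P=(\gamma')^{-1}\tilde\gamma'$ for conservation
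laws with $\ord\tilde\gamma>\ord\gamma=m$. Linearizing $LG=0$, or using
\eqref{hess}, we get $\ord[L,P]\leq\ord P+2n-m$. So, up to a constant factor, $P$
has a root $R=\rho^{-1}D+\dots$, and $\ord[L,R]\leq2n-m+1$. Define $p$ by
$R\psi=z\psi$, and $q=F'\psi/\psi$. Applying $L$ to $R\psi=z\psi$ gives
$Xp-Dq=O(z^{2n-m+1})$, and a substitution in $z$ brings $q$ to the form
\eqref{pq}.
\end{proof}

The proof gives no value for $N(n)$. From now on \eqref{eq} is assumed to be
formally integrable.

\section{Interaction of formal waves}\label{sec3}

Take variables $z_1,\dots,z_4$. For a non-empty set $I$ of indices put
$\psi_i=\psi(z_i)$, $\psi_I=\prod_{i\in I}\psi_i$ and $z_I=\sum_{i\in I}z_i$. Let
$W_I$ be the space of series $\sum_{d\leq d_0}a_d\,\psi_I$, where the
\emph{component} $a_d\in\K\otimes\C(z_i,\,i\in I)$ is homogeneous of degree $d$.
A series is \emph{regular} along a hypersurface if no component has a pole along
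it. The leading terms of $D$, $X$ and $L$ on $W_I$ are the multiplications by
$$
\rho z_I,\qquad \sum_{i\in I}z_i^n,\qquad \Delta_I=\sum_{i\in I}z_i^n-z_I^n .
$$
So these operators are inverted by a geometric series (for $L$ we need
$|I|\geq2$). The inverse creates poles only along the $z_i$ and the factors of the
leading term.

Make $\K\oplus\bigoplus_IW_I$ an algebra by letting $W_IW_J=0$ if
$I\cap J\neq\emptyset$. For $U=u+\sum_I\varphi_I$ with $\varphi_I\in W_I$, Taylor's
formula defines $f[U]=f+\sum_If_{[I]}$ for all $f\in\K$. The equation
\begin{equation}\label{U}
XU=F[U]
\end{equation}
has a unique solution with $\varphi_i=\psi_i$, since it expresses $L\varphi_I$
through the $\varphi_J$ with $J\subsetneq I$. For example
$L\varphi_{12}=F''(\psi_1,\psi_2)$. The series $\varphi_I$ is symmetric, and its
poles lie on the $z_i$ and the $\Delta_J$ with $J\subset I$, $|J|\geq2$. The
homomorphism $f\mapsto f[U]$ commutes with $D$ and $X$. We extend it, with this
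property, to symbols $w_j$ such that $Dw_j=\rho_j$ and $Xw_j=\sigma_j$, by letting
$w_{j[I]}=D^{-1}\rho_{j[I]}$.

Let $\delta_k$ be the derivation defined by
$$
\delta_kf=f'\psi_k,\qquad \delta_kw_j=w_{j[k]},\qquad
\delta_k\psi(z)=\psi(z)\sum_jz^{-j}\delta_kw_j .
$$
It commutes with $D$ and $X$. We omit the index when the variable is clear.

Suppose that some coordinates are declared \emph{large} and the others
\emph{small}. We \emph{expand} a series by multiplying the small coordinates by a
parameter and replacing each component by its Laurent series in this parameter.
The expansion determines the series. Call a sum of bihomogeneous terms
\emph{admissible} if its large degree is bounded above and, for each large
degree, so is its small degree. Write $L=\Delta_I+V$ on $W_I$, $|I|\geq2$. If a
large variable is present, then $\Delta_I$ has large degree at least $n-1$, and
$V$ at most $n-1$. So $\Delta_I^{-1}V$ lowers the total degree and does not raise
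the large degree. Therefore $L$ is injective on admissible sums, and the
expansions of the $\varphi_I$ are admissible. The same holds for $D$ and the
$w_{j[I]}$.

\begin{proposition}\label{exp}
Let $k\notin J$, and let $U_J=u+\sum_{I\subset J}\varphi_I$.
\begin{enumerate}[(a)]
\item If only $z_k$ is small, the expansion of $f_{[J\cup k]}$ is
$\delta_kf_{[J]}$, for $f\in\K$ or $f=w_j$.
\item If only $z_k$ is large, the expansion of $\varphi_{J\cup k}$ is the term
with index $J\cup k$ of
$$
\hat\psi=\psi_k\exp\sum_jz_k^{-j}\big(w_j[U_J]-w_j\big).
$$
\end{enumerate}
\end{proposition}

\begin{proof}
The sum $U_J+\delta_kU_J$ solves \eqref{U}, because $1+\delta_k$ is a homomorphism
commuting with $D$ and $X$. So does $U_J+\hat\psi$, because
$D\hat\psi=p[U_J]\hat\psi$ and $X\hat\psi=q[U_J]\hat\psi=F'[U_J]\hat\psi$. Both
are admissible, and we conclude by the injectivity of $L$ and $D$.
\end{proof}

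In the rest of this section $n$ is odd. Put $z=z_1$, $\kappa=z_1+z_2$ and
$\nu=z_3$. The above discussion applies also to $W_{12}$ with $z$ large and
$\kappa$ small. We denote by $\pol$ the class of this expansion in
$$
\N=\K((\kappa^{-1}))((z^{-1}))\psi_{12}\,\big/\,\K[\kappa]((z^{-1}))\psi_{12},
$$
and by $\deg$ the degree in $z$. By \eqref{pq}, on $\N$ we have
\begin{equation}\label{DX}
D(a\psi_{12})=\big(D+\rho\kappa+2\rho_0+O(z^{-1})\big)a\cdot\psi_{12},\qquad
X=\kappa\,(nz^{n-1}+\dots)+O(1),
\end{equation}
where the last bracket is $(z_1^n+z_2^n)/\kappa$. Put
$$
\pi=\pol\varphi_{12},\qquad\omega_j=\pol w_{j[12]},
$$
and let $e$ be an upper bound for the degree in $z$ of the expansion of
$\varphi_{12}$.

Let $\Pi=\sum c_{d,i}(z,\nu)\kappa^{-i}\psi_{123}$ be the polar part of
$\varphi_{123}$ along $\kappa=0$, taken componentwise. Each $c_{d,i}$ is a
homogeneous rational function. We call a series of such functions \emph{Laurent}
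if all of them are Laurent polynomials. This is so if its expansion for large
$\nu$ has bounded degree in $z$, or if its expansion for small $\nu$ has bounded
degree in $\nu$. For a Laurent series the two expansions coincide.

\begin{proposition}\label{pol}
\begin{enumerate}[(a)]
\item $L\pi=0$, $D\omega_j=\rho_j'\pi$ and $X\omega_j=\sigma_j'\pi$.
\item $\deg\omega_j=\ord\gamma_j$ if $\ord\gamma_j>e$, and $\deg\omega_j\leq e$
otherwise.
\item The expansion of $\Pi$ is $\delta_3\pi$ for small $\nu$, and
$\sum_j\omega_j\nu^{-j}\psi_3$ for large $\nu$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) holds because $f''(\psi_1,\psi_2)$ is regular along $\kappa$. By
\eqref{parts}, $\omega_j=\pol D^{-1}(\psi_1\gamma_j'\psi_2)+O(z^e)$, which gives
(b). For (c), note that $\Delta_{12}/\kappa$ and $\Delta_{123}/\kappa$ restrict on
$\kappa=0$ to $nz^{n-1}$ and $n(z^{n-1}-\nu^{n-1})$. Hence, if a factor of a
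denominator of $\varphi_{123}$ is prime to $\kappa$, so are its highest and lowest
coefficients in $\nu$. Both expansions therefore commute with taking the polar
part, and we apply Proposition \ref{exp}.
\end{proof}

\section{Canonical conservation laws of unbounded order}\label{sec4}

\begin{theorem}\label{thmS}
Suppose that \eqref{eq} is formally integrable and that the orders of the
$\gamma_j$ are unbounded. Then one of the following holds:
\begin{enumerate}[(i)]
\item \eqref{eq} has symmetries of arbitrarily high order;
\item after a contact transformation near a generic point, $F$ does not depend on
$u$, and the equation $v_t=DF$ for $v=u_1$ has symmetries of arbitrarily high
order.
\end{enumerate}
\end{theorem}

By \eqref{hess}, $n$ is odd. We need three lemmas on $\pi$, under the assumptions
of the theorem.

\begin{lemma}\label{lemA}
There are $\bar z\in-z+z^{-1}\C[[z^{-1}]]$ and $0\neq E\in\K((z^{-1}))$ such that,
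with $\hk=z_2-\bar z$, the element $\omega=E^{-1}\hk^{-1}\psi_{12}\in\N$ satisfies
$$
D\omega=X\omega=\delta\omega=0,\qquad
\omega_j\in\C((z^{-1}))\,\omega+O(z^e)\ \text{ for all }j .
$$
\end{lemma}

\begin{proof}
Call $\eta\in\N$ \emph{$m$-closed} if $D\eta$ and $X\eta$ are $O(z^m)$. If
moreover $\deg\eta=N>m$, then by \eqref{DX} its leading term is
$cz^N\kappa^{-1}\psi_{12}$ with $(D+2\rho_0)c=0$. This determines $c$ up to a
constant factor. So, if $\tilde\eta$ is $\tilde m$-closed and
$\deg\tilde\eta-\tilde m\geq N-m$, successive subtraction of leading terms gives
$\eta\in\C((z^{-1}))\tilde\eta+O(z^m)$.

By Proposition \ref{pol}, the $\omega_j$ are $e$-closed and of unbounded degree.
Hence a subsequence, rescaled by elements of $\C((z^{-1}))$, converges to some
$\omega\neq0$ with $D\omega=X\omega=0$, and every $m$-closed element lies in
$\C((z^{-1}))\omega+O(z^m)$. In particular $\kappa\omega=c(z)\omega$ with
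$\deg c<0$. Put $\bar z=-z+c(z)$. Then $\hk\omega=0$, so $\omega$ has the stated
form. Finally, $D\omega=0$ means $p(z)+p(\bar z)=DE/E$, and applying
$D^{-1}\delta$ to this identity gives $\delta\omega=0$.
\end{proof}

By Lemma \ref{lemA}, the $\hk\omega_j$ have bounded degree. By Proposition
\ref{pol}(c), the series $\hk\Pi$ is therefore Laurent, and
\begin{equation}\label{star}
\delta_3(\hk\pi)=\sum_{j\geq-1}\hk\omega_j\,\nu^{-j}\psi_3 .
\end{equation}
On the other hand $\Pi$ is not Laurent, since $\deg\delta_3\pi\leq e$ while the
degrees of the $\omega_j$ are unbounded.

\begin{lemma}\label{lemB}
We have $\hk^2\pi=0$.
\end{lemma}

\begin{proof}
Let $\tau_k(z)$ be given by \eqref{parts} for $f=p(z)$, and put
$P_{kl}=\partial\tau_k/\partial u_l-\partial\tau_l/\partial u_k$. For a single
density, the symmetry of $f''$ gives
$b\,\gamma'a-a\,\gamma'b=D\sum P_{kl}D^ka\,D^lb$. Comparing highest terms, we see
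that $P_{kl}$ is zero for $k+l\geq\ord\gamma$ and non-zero for
$k+l=\ord\gamma-1$. So we can fix $k,l\geq2$ such that the series $P=P_{kl}(z)$
is non-zero and has negative degree.

Suppose that $\eta=a\psi_{12}\in\N$ satisfies $\delta_3\eta=O(\nu)\psi_3$. Write
$\delta_3\eta$ as a pseudodifferential operator applied to $\psi_3$. The
coefficient of $D^i$ gives
$$
\partial a/\partial u_i+\big(\tau_i(z_1)+\tau_i(z_2)\big)a=0,\qquad i\geq2 .
$$
Cross differentiation yields $(P(z_1)+P(z_2))\eta=0$. For $\eta=\omega$ this says
that $P(z)+P(\bar z)=0$. Hence $P(z_1)+P(z_2)=P(z_2)-P(\bar z)$ is $\hk$ times a
unit of $\K[\kappa]((z^{-1}))$. By \eqref{star} we may now take $\eta=\hk\pi$.
\end{proof}

Thus
$$
\pi=E^{-1}\big(h_1\hk^{-1}+h_2\hk^{-2}\big)\psi_{12},\qquad
h_1,h_2\in\K((z^{-1})).
$$
Adjoin to $\K$ the coefficients of a series $\vartheta(z)$ with
$D\vartheta=\dot p(\bar z)$ and $X\vartheta=\dot q(\bar z)$, the dot denoting the
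derivative of a series. We treat them like the $w_j$. Replacing
$E^{-1}\hk^{-1}\psi_{12}$ by $1$ and $E^{-1}\hk^{-2}\psi_{12}$ by $\vartheta$
commutes with $D$, $X$ and $\delta$. So $L\pi=0$ becomes
\begin{equation}\label{H}
LH=0,\qquad Lh_2=0,\qquad\text{where } H=h_1+\vartheta h_2 .
\end{equation}
By \eqref{star}, the coefficients of $h_2$ have order at most $1$. The series
$$
\Phi(z,\nu)=(\delta_3h_1+h_2\,\delta_3\vartheta)/\psi_3
$$
is the expansion for small $\nu$ of $E$ times the coefficient of
$\kappa^{-1}\psi_{123}$ in $\Pi$. As $\hk\Pi$ is Laurent and $\Pi$ is not, this
coefficient is not Laurent. In particular, $\Phi$ has unbounded degree in $\nu$.

\begin{lemma}\label{lemC}
We have $h_2=r(z)g$ for some $r\in\C((z^{-1}))$ and $g\in\K$.
\end{lemma}

\begin{proof}
Assume $h_2\neq0$. Write $H=H(\zeta)$ with a new variable $\zeta$, and let
$\equiv$ denote equality up to terms whose degree in $z$ is bounded uniformly in
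the powers of $\zeta$. By \eqref{H} we have $X(H[U])=F'[U]H[U]$. Its first term is
$LH_{[1]}=F''(H,\psi_1)$. So, by \eqref{lead}, $H_{[1]}/\psi_1$ and $\Phi(\zeta,z)$
are both $\Omega(\zeta,z)+O(z)$ for some $\Omega\in\C[z]((\zeta^{-1}))$. The next
term is
$$
LH_{[12]}=F''(H_{[1]},\psi_2)+F''(\psi_1,H_{[2]})+F''(H,\varphi_{12})
+F'''(H,\psi_1,\psi_2).
$$
Expanding for small $\kappa$, we get
$H_{[12]}\equiv(\Omega(\zeta,z_1)+\Omega(\zeta,z_2))\varphi_{12}$. The
coefficients of $\pol\vartheta_{[12]}$ are linear combinations of the $\omega_j$.
So Lemma \ref{lemA} gives
$$
\big(\Omega(\zeta,z_1)+\Omega(\zeta,z_2)\big)\pi\equiv
b(\zeta,z)\,h_2(\zeta)\,\omega ,
$$
where $b$ has constant coefficients. The coefficient of $\hk^{-2}$ shows that
$\Omega(\zeta,z)+\Omega(\zeta,\bar z)\equiv0$. Using this relation and its
derivative, we obtain from the coefficient of $\hk^{-1}$
$$
\partial_z\Omega(\zeta,z)\,h_2(z)\equiv\tilde b(\zeta,z)\,h_2(\zeta),
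$$
where $\tilde b$ again has constant coefficients.

If the lemma is false, two $\C$-linear functionals on $\K$ take $h_2$ to non-zero
series $r,s$ of different degrees. Eliminating $\tilde b$, we find that
$$
\partial_z\Phi(\zeta,z)\,\big(r(z)s(\zeta)-s(z)r(\zeta)\big)
$$
has bounded degree in $z$, and hence is Laurent. But the highest non-Laurent
component of $\partial_z\Phi$, being a derivative, has a multiple pole at some
$z/\zeta\in\C^\times$. The highest component of the second factor is proportional
to $z^i\zeta^j-z^j\zeta^i$ with $i\neq j$, and its zeros in $\C^\times$ are simple.
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmS}]
If $h_2=0$, the coefficients of $h_1$ are symmetries by \eqref{H}. Their orders are
unbounded because $h_1'\psi_3=\Phi\psi_3$. This is case (i).

Otherwise $g$ is a non-zero symmetry of order at most $1$. A contact
transformation multiplies $du-u_1dx$, and hence every symmetry, by a function
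$\mu$. By Darboux's theorem we can take $\mu=1/g$ near a generic point. The
transformation carries $U$ to a solution of the new equation \eqref{U}, replacing
$\psi$ by $\mu\psi$, and $\varphi_{12}$ by $\mu\varphi_{12}$ plus a bidifferential
expression in $\psi_1,\psi_2$. The form $p\,dx+q\,dt$ changes only by $d\log\mu$.
So the new equation satisfies the same assumptions, with the same $\omega$, and
$\pi$ is replaced by $\mu\pi$. We may therefore assume $g=1$, and then $F$ does not
depend on $u$.

Now $\hk\pi=r(z)\omega$, so \eqref{star} gives $\hk\omega_j=0$. By Proposition
\ref{pol}(a), $\rho_j'1=0$. Thus $p$ does not depend on $u$, and by construction
neither do $E$ and $h_1$. By \eqref{H}, the coefficients of
$DH=Dh_1+r(z)\dot p(\bar z)$ are symmetries of $v_t=DF$. Their orders are unbounded
because $\delta_3DH=D(\Phi\psi_3)$.
\end{proof}

\begin{theorem}\label{thmE}
Equation \eqref{ex} has conservation laws of arbitrarily high order, and hence is
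formally integrable. All its symmetries have order at most $3$.
\end{theorem}

\begin{proof}
We use Weierstrass' parametrization of null curves. Define $a,w,b,v$ by
$$
a=x^2u_2-2xu_1+2u,\qquad \tfrac23w^{3/2}=xu_2-u_1,\qquad b=u_2,\qquad
v=w^{1/2}/x .
$$
For \eqref{ex} we have $\rho=x^2u_3/w$. With $\partial=\rho^{-1}D$ one checks that
$$
\partial a=w,\quad\partial w=v,\quad\partial b=v^2,\qquad
2(du-u_1dx)=da-2x^2v\,dw+x^2db ,
$$
and that $a,w,b$ and the $v_i=\partial^iv$ are local coordinates on the jet space.
Extend the KdV flow to a derivation $Y$ of $\K$ commuting with $\partial$:
\begin{gather*}
Yv=v_3+6vv_1,\qquad Yw=v_2+3v^2,\\
Ya=v_1+3b,\qquad Yb=2vv_2-v_1^2+4v^3 .
\end{gather*}
Since $v_1=1/(2x^2)-w^{3/2}/(x^4u_3)$, we have
$$
2(Yu-u_1Yx)=v_1-x^2v_1^2+3b-2x^2v^3=2F .
$$
Hence $Y=X+(Yx)D$. The KdV equation has conserved densities
$v_k^2+f_k(v,\dots,v_{k-1})$ for all $k$. Multiplied by $\rho$, they give
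conservation laws of \eqref{ex}, of order $2k+4$ if $k\geq2$.

Let $G$ be a symmetry. From $L(G'\psi)=F''(G,\psi)$ and \eqref{lead} we get
$X_G\rho=Dr$ for some $r\in\K$. So $Z=X_G-r\partial$ commutes with $\partial$, and
therefore $[Z,Y]=c\partial$ with $c\in\C$. Thus $V=Zv=\partial^2Za$ satisfies
\begin{equation}\label{V}
YV=\partial^3V+6\partial(vV)-cv_1 .
\end{equation}

From here on $\psi$, $L$ and $U$ refer to the KdV equation, for which
$p=z+O(z^{-1})$ and $L=Y-\partial^3-6\partial\circ v$. Extend $f\mapsto f[U]$ to
$\K$ by inverting $\partial$ in the equations for $w,a,b$. By \eqref{V} and
\eqref{lead}, $V_{[1]}=(\Omega(z)+O(z^{-1}))\psi_1$ with $\Omega\in\C[z]$. For
small $\kappa$ the leading term of $L$ is $3z^2\kappa$, and
$Lv_{[12]}=6\partial\psi_{12}$. Together with \eqref{V}, this gives
$$
v_{[12]}=\big(2z^{-2}+O(z^{-3})\big)\psi_{12},\qquad
V_{[12]}=\big(\Omega(z_1)+\Omega(z_2)\big)v_{[12]}+O(z^{-3}).
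$$
By the first formula, $\deg\pol f_{[12]}\leq0$ for $f=a,w,b,v_i$, and hence for all
$f\in\K$. Suppose $m=\deg\Omega\geq4$. By the second formula, the polar part of
$(Za)_{[12]}=\partial^{-2}V_{[12]}$ contains the term $z^{m-2}\kappa^{-2}$ if $m$ is
even, and $z^{m-3}\kappa^{-1}$ if $m$ is odd. This is impossible, as $Za\in\K$. So
$\deg\Omega\leq3$.

It remains to return to $G=\frac12(Za-2x^2vZw+x^2Zb)$. The series
$$
\chi=u_{[1]}-u_1x_{[1]}=\big(\tfrac12(1-2x^2v_1)z^{-2}+\dots\big)\psi_1
$$
has degree $-2$. We have $G_{[1]}=\Omega\chi+O(1)\psi_1$, and also
$G_{[1]}=G'\chi+x_{[1]}DG$ with $x_{[1]}=O(1)\psi_1$. Therefore $\ord G\leq3$.
\end{proof}

\section{Canonical conservation laws of bounded order}\label{sec5}

Put $y=w_{-1}$, so that $dy=\rho\,dx+\sigma_{-1}dt$. In the independent variables
$y,t$, the derivatives and the variation are
\begin{equation}\label{rec}
\partial=\rho^{-1}D,\qquad\tilde X=X-\sigma_{-1}\partial,\qquad
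\tilde\delta=\delta-(\delta y)\partial .
\end{equation}
Let $\Kt=\K(e^{w_0})$, where $e^{w_0}$ is transcendental over $\K$.

\begin{definition}
Equation \eqref{eq} is \emph{linearizable} if, for a suitable choice of the
constants in $\sigma_{-1},\sigma_0$, there are $v\in e^{-w_0}\K$ and $c_i\in\K$
such that
$$
\tilde Xv=\partial^nv+\sum_{i<n}c_i\partial^iv,\qquad
\tilde Xc_i=\tilde\delta c_i=0,\qquad\tilde\delta v\neq0 .
$$
\end{definition}

In other words, $v$ really depends on the solution $u$, and satisfies a linear
equation whose coefficients depend only on $y$. For the Burgers equation,
$e^{-w_0}$ is the Cole--Hopf exponential.

\begin{theorem}\label{thmC}
If \eqref{eq} is formally integrable and the orders of the $\gamma_j$ are bounded,
then \eqref{eq} is linearizable.
\end{theorem}

We keep these assumptions until the end of the section. If $n$ is odd, Proposition
\ref{pol} shows that $\Pi$ is Laurent, and that
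\begin{equation}\label{comm}
\delta_3\pi=\sum_j\omega_j\nu^{-j}\psi_3 .
\end{equation}
After increasing $e$, Proposition \ref{pol}(a) and \eqref{DX} give, by induction
on $i\geq0$,
\begin{equation}\label{decay}
\deg\kappa^i\pi,\ \deg\kappa^i\omega_j\leq e-i(n-1).
\end{equation}
If $n$ is even, $\kappa$ divides neither $\Delta_{12}$ nor $z_1^n+z_2^n$. Then
$\varphi_{12}$ and $w_{j[12]}=X^{-1}\sigma_{j[12]}$ are regular along $\kappa$, and
\eqref{comm}, \eqref{decay} hold with $\pi=\omega_j=0$.

\begin{lemma}\label{lemD}
The poles of $\varphi_{12}$ lie on $z_1z_2(z_1+z_2)=0$.
\end{lemma}

\begin{proof}
Write $\varphi_{12}=a(z_1,z_2)\psi_{12}$. Let $S$ be the set of $s\neq0,-1$ such
that $a$ has a pole along $z_2=sz_1$, and suppose $S\neq\emptyset$. Then $n\geq4$.

\emph{Step 1.} Let $k=3$ for even $n$ and $k=4$ for odd $n$. Put
$J=\{1,\dots,k-1\}$ and $I=J\cup k$. By Lemma \ref{app1}, $\Delta_I$ is
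irreducible. We claim that $\varphi_I$ is regular along it.

As $z_J$ does not divide $\sum_{i\in J}z_i^n$, the series $\varphi_J$ and
$w_{j[J]}=X^{-1}\sigma_{j[J]}$ are regular along $z_J$. By Proposition
\ref{exp}(b), so is every term of the expansion of $\varphi_I$ for large $z_k$.
Suppose that a component has a pole along $\Delta_I$. Multiplying it by a
polynomial, we get a fraction $P/\Delta_I$, with $\Delta_I\nmid P$, whose expansion
has the same property. The highest coefficient of $\Delta_I$ in $z_k$ is $-nz_J$,
so the coefficients of this expansion are polynomials. Then $P/\Delta_I$ is a
formal power series at the point $(0:\dots:0:1)$. This is impossible, since
$\Delta_I$ vanishes there.

\emph{Step 2.} Let $J=\{1,2\}$ or $\{1,2,3\}$, let $k\notin J$ and $s\in S$. Let
$\ell$ be an irreducible polynomial, involving all $z_i$, $i\in J$, and not
proportional to $z_J$, along which $\varphi_J$ has a pole. Let $\tilde\varphi$
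differ from $\varphi_{J\cup k}$ by a series regular along $\ell$. We claim that
$\tilde\varphi$ has a pole along a second hypersurface containing
$$
\mathcal Z=\{\ell=0,\ z_k=sz_J\}.
$$

The operator $R-z_J$ does not raise degrees on $W_J$. So, for $\phi\in W_J$, we can
define
$$
\Theta_\phi\big(b(\eta,z_k)\psi(\eta)\psi_k\big)=
\sum_{m\geq0}\frac1{m!}\,(\partial_\eta^mb)(z_J,z_k)\,
\big((R-z_J)^m\phi\big)\,\psi_k .
$$
We have $D=p(R)$ and $F'=q(R)$, with coefficients on the left, and $[L,R]=0$. Hence
$\Theta_\phi$ commutes with $D$, and $X\Theta_\phi-\Theta_\phi X=\Theta_{L\phi}$.
Write $\Theta_\phi(a)$ for the value at $b=a$. Then
$$
L\Theta_\phi(a)=F''(\phi,\psi_k)+\Theta_{L\phi}(a).
$$
Take $\phi=\varphi_J$. Both $L\varphi_J$ and
$L\varphi_{J\cup k}-F''(\varphi_J,\psi_k)$ are regular along $\ell$, and
$\ell\nmid\Delta_{J\cup k}$. So $\tilde\varphi-\Theta_\phi(a)$ is regular along
$\ell$.

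Let $a_d$ be the highest component of $a$ with a pole on $z_2=sz_1$, and $a^+$ the
sum of the higher ones. Let $c$ be the highest component of $\varphi_J$ with a pole
along $\ell$. No pole of $\Theta_\phi(a^+)$, other than $\ell$, contains
$\mathcal Z$. The highest component of $\tilde\varphi-\Theta_\phi(a^+)$ with a pole
along $\ell$ is $a_d(z_J,z_k)\,c$, up to a function regular along $\ell$. Its
leading Laurent coefficient along $\ell$ has a pole on $\mathcal Z$, which proves
the claim.

\emph{Step 3.} Let $n$ be odd, and let $Q$ be as in Lemma \ref{app1}. Then
$\varphi_{123}$ is regular along $Q$. Otherwise we apply Step 2 with $\ell=Q$. By
Step 1, the second hypersurface is a plane involving at most two variables, or is
given by $Q(z_i,z_j,z_4)=0$. But $\mathcal Z$ spans the plane $z_4=sz_{123}$, and
the latter case is excluded by Lemma \ref{app1}.

Now let $\tilde\varphi=\varphi_{123}$ if $n$ is even. If $n$ is odd, subtract from
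$\varphi_{123}$ its polar parts along the three lines $z_i+z_j=0$, which are
Laurent. In both cases $\tilde\varphi$ has poles only along $z_i=0$ and $z_i=sz_j$,
$s\in S$. For $s,s'\in S$, Step 2 at the point $(1:s:s'(1+s))$ shows that $s'(1+s)$
or $s'(1+1/s)$ lies in $S$. This contradicts Lemma \ref{app2}.
\end{proof}

Regard $\pi$ as the derivation $f\mapsto\pol f_{[12]}$ of $\Kt$ and the $w_j$, with
its own pair of variables. Let it act on $\psi(\nu)$ as multiplication by
$\sum\omega_j\nu^{-j}$. It commutes with $D$ and $X$. By \eqref{comm} it commutes
with $\delta$ on $\K$. It then does so on the $w_j$, because $D$ is injective on
series whose coefficients in $z$ lie in $\Kt((\nu^{-1}))[\kappa^{-1}]\psi_{123}$.

From now on we replace $\pi$ by $\pi-(\pi y)\partial$, and omit the tildes in
\eqref{rec}. The new $X,\delta,\pi$ commute with each other and with $\partial$, and
they kill $y$. Accordingly, we replace $f_{[12]}$ by
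$$
f_{[12]}-y_{[12]}\partial f-y_{[1]}\partial\delta_2f-y_{[2]}\partial\delta_1f
-y_{[1]}y_{[2]}\partial^2f .
$$
The new $f_{[12]}$ is symmetric and has polar part $\pi f$. By Proposition
\ref{exp}(a), its expansion for small $z_1$ is $\delta_1\delta_2f$. By Lemma
\ref{lemD}, its poles lie on $z_1z_2\kappa=0$.

Let $M\subset\Kt((z^{-1}))\psi$ be the $\Kt$-span of all $\delta f$, $f\in\Kt$. It
is a $\Kt[\partial]$-module, stable under $X$ and of infinite dimension over $\Kt$.
By \eqref{parts},
\begin{equation}\label{amb}
M\subset\Kt[D]\psi+\Kt D^{-1}(\gamma_{-1}\psi)+\Kt D^{-1}(\gamma_0\psi).
\end{equation}
So the degrees of its non-zero elements have a minimum $N_0$. By Euclidean division,
as in \cite[\S2]{CDK12}, each non-zero submodule of $M$ is generated by an element
of least degree. For $\alpha=\sum g_i\delta f_i\in M$ put
$$
\nabla\alpha=\sum\big(g_if_{i[12]}+\delta_1g_i\,\delta_2f_i\big),\qquad
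\langle\alpha\rangle=\pol\nabla\alpha=\sum g_i\pi f_i .
$$
These depend only on $\alpha$, since the expansion of $\nabla\alpha$ for small
$z_1$ is $\delta_1\alpha(z_2)$. By \eqref{decay}, the submodule
$M_k=\{\alpha\mid\deg\langle\alpha\rangle\leq-k\}$ has finite codimension. Let
$\theta$ be its generator with leading coefficient $e^{-w_0}$, and let $N\geq N_0$
be the degree of $\theta$. Write
$$
\theta=z^Ne^{-w_0}\psi\,\exp\sum_{j\geq1}(s_j-w_j)z^{-j},\qquad s_j\in w_j+\Kt .
$$
Then $\delta\theta=\theta\sum z^{-j}\delta s_j$ and
$\pi\theta=\theta\sum z^{-j}\pi s_j$, where $z$ is the variable of $\theta$. If
$\theta=\sum g_i\delta f_i$, put $B=\sum\delta g_i\wedge\delta f_i\in\Lambda^2M$. As
a series in $z_1,z_2$, it is the antisymmetrization of $\nabla\theta$.

\begin{lemma}\label{lemE}
If $k+2N_0\geq3$, then $B=0$, and $\delta s_j=0$ for $j<k+2N_0$.
\end{lemma}

\begin{proof}
For a monomial $\mu$ in $\N$, let $\pi_\mu$ be the coefficient of $\mu$ in $\pi$. We
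first show that $\pi_\mu\theta=0$ if $\deg\mu>-k$. We have
$$
\pi\theta=\sum(\pi g_i\,\delta f_i-\pi f_i\,\delta g_i)+\delta\langle\theta\rangle .
$$
So, for such $\mu$, the element $\beta=\pi_\mu\theta$ is the contraction of $B$ with
the coefficient of $\mu$ in $\langle\cdot\rangle$. It lies in $M$ and has degree
less than $N$. Suppose $\beta\neq0$, with $\deg\mu$ maximal. We have
$\delta\mu=2(\delta w_0)\mu$ up to terms of lower degree. So the coefficient of $\mu$
in $\delta_1\pi\theta=\pi\delta_1\theta$ gives
$$
\nabla\beta+2(\delta_1w_0)\,\beta(z_2)=\pi_\mu\nabla\theta .
$$
The derivation $\pi_\mu$ multiplies $\psi(z)$ by a series of degree at most $0$, so
the polar part of the right side has degree at most $-k$. Thus $\beta\in M_k$,
contrary to the minimality of $N$. It follows that $\deg\pi s_j\leq-k$ for all $j$,
and that $B\in\Lambda^2M_k$.

Put $\theta_i=\theta(z_i)$ and $\Gamma=\nabla\theta/\theta_1\theta_2$. For small
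$z_1$, the expansion of $\Gamma$ is $\sum_{j\geq1}z_2^{-j}\delta_1s_j/\theta_1$. Its
components of degree at least $-k-2N$ are regular along $\kappa$. So they are
Laurent polynomials containing only negative powers of $z_2$. If $B\neq0$, the
highest component of $B/\theta_1\theta_2$ is a polynomial, because
$M_k=\Kt[\partial]\theta$. This is impossible for the antisymmetrization of
$\Gamma$. Hence $B=0$, and $\Gamma$ is symmetric.

Let $j<k+2N_0$ be minimal with $\delta s_j\neq0$. Since $\delta\partial s_j\in M_k$,
we have $\delta s_j/\theta=cz^l+\dots$ with $c\neq0$ and $l\geq-1$. The monomial
$z_1^lz_2^{-j}$ then occurs in one of the above Laurent components, and symmetry
gives $l\leq-j$. So $j=1$, $l=-1$, $\Gamma=c/(z_1z_2)+\dots$ and
$\delta\partial s_1=c\theta$. Applying $\nabla$, we get
$$
\partial s_{1[12]}=\big(\delta_1c/\theta_1+c\,\Gamma\big)\theta_1\theta_2 .
$$
By symmetry, $\tilde c=\delta_1c/\theta_1$ does not depend on $z_1$. The highest
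component of $s_{1[12]}/\theta_1\theta_2$ is therefore $\tilde c/\kappa$ or
$c^2/(z_1z_2\kappa)$. Hence $\deg\pi s_1\geq2N-2>-k$, a contradiction.
\end{proof}

\begin{lemma}\label{lemF}
If $\alpha\in M$ and $\langle\alpha\rangle\neq0$, then
$\deg\langle\alpha\rangle\geq2N_0$.
\end{lemma}

\begin{proof}
As $k$ is arbitrary in Lemma \ref{lemE}, all $\delta w_j$ lie in $M$. Let
$\alpha=\sum g_i\delta f_i$ and $b=\sum g_if_{i[12]}$. The expansion of $b$ for small
$z_1$ then lies in $M((z_2^{-1}))\psi_2$, and similarly with the indices exchanged.
The highest component of such a series is $(z_1z_2)^{N_0}P/\kappa^i$, with $P$ a
polynomial. If it is regular along $\kappa$, we cancel it by an element of
$M\otimes M$. This preserves both properties of $b$, as well as
$\pol b=\langle\alpha\rangle$. After finitely many steps the highest component has a
pole along $\kappa$, and its polar part has degree at least $2N_0$.
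\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
By Lemma \ref{lemF}, for large $k$ the module $M_k$ is the kernel of
$\langle\cdot\rangle$. So it is independent of $k$ and stable under $X$. Thus
$X\theta=A\theta$ for an operator $A=\partial^n+\sum_{i<n}c_i\partial^i$. Lemma
\ref{lemE} gives $B=0$ and $\delta\theta=0$, whence $\delta c_i=0$. The automorphisms
$e^{w_0}\mapsto ce^{w_0}$ preserve $M_k$, so $e^{w_0}\theta$ and $A$ have
coefficients in $\K$.

Next we construct a $\Kt$-linear map $\iota:M\to\Kt$ with $\iota(\delta f)=Xf$. Let
$\gamma$ run over a basis of $\C\gamma_{-1}+\C\gamma_0$. The Wronskian of this basis
is non-zero, so the elements $D^{-1}(\gamma\psi)$ are independent modulo
$\Kt[D]\psi$. Define $\iota$ on the right side of \eqref{amb} by sending $P\psi$ to
$PF$, and $D^{-1}(\gamma\psi)$ to a primitive of $\gamma F$ in $\K$. Then
$\iota(D^{-1}\rho_j'\psi)$ is a primitive of $\rho_j'F$, for $j=-1,0$. We may assume
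that these primitives were chosen as $\sigma_{-1}$ and $\sigma_0$. Then $\iota$ has
the required property, and hence commutes with $\partial$ and $X$ on $M$.

We get $Xc_i=\iota(\delta c_i)=0$. The function
$v=\iota(\theta)=\sum g_iXf_i\in e^{-w_0}\K$ satisfies $Xv=Av$. Finally,
$\delta v-X\theta=\sum(Xf_i\,\delta g_i-Xg_i\,\delta f_i)$ is a contraction of $B$.
So $\delta v=A\theta\neq0$.
\end{proof}

\appendix
\section{Resonance polynomials}

The following two facts were used in the proof of Lemma \ref{lemD}. For the
irreducibility statements compare \cite{Be97,SW98}.

\begin{lemma}\label{app1}
The polynomial $\Delta_{1234}$ is irreducible, and so is $\Delta_{123}$ for even $n$.
For odd $n\geq5$ we have $\Delta_{123}=(z_1+z_2)(z_1+z_3)(z_2+z_3)Q$, where $Q$ is
irreducible and does not divide $Q(z_1,z_2,sz_{123})$ for any $s\neq0,-1$.
\end{lemma}

\begin{proof}
At a singular point of $\Delta_I=0$, all $z_i/z_I$ are $(n-1)$-th roots of unity. So
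there are finitely many such points, and the surface $\Delta_{1234}=0$ is
irreducible. Among three numbers of modulus $1$ with sum $1$, two are opposite. Hence
the curve $\Delta_{123}=0$ is smooth for even $n$, and for odd $n$ it is singular only
on the three lines. On $z_1+z_2=0$, the quotient $\Delta_{123}/(z_1+z_2)$ has simple
zeros. So the curve $Q=0$ is smooth, and hence irreducible.

With $z_0=-z_{123}$, the polynomial $Q$ is proportional to
$\sum_0^3z_i^n/\sum_0^3z_i^3$, so $Q=Q(z_1,z_2,z_0)$. Divisibility would make
$Q(1,0,-st)$ proportional to $Q(1,0,t)=-n-\frac12n(n-3)t-\cdots$. This forces $s=-1$.
\end{proof}

\begin{lemma}\label{app2}
Let $n\geq3$, and let $S$ be a set of roots of $(1+s)^n=1+s^n$, other than $0$ and
$-1$, closed under inversion. If $s'(1+s)\in S$ or $s'(1+1/s)\in S$ for all
$s,s'\in S$, then $S$ is empty.
\end{lemma}

\begin{proof}
Let $s\in S$ with $|s|\geq1$. Taking $s'$ of largest and of smallest modulus, we get
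$|1+1/s|\leq1\leq|1+s|$. In particular $\operatorname{Re}s\leq-\frac12$.

Now let $|s|$ be maximal, and take $s'=s$. If $1+s\in S$, then
$\operatorname{Re}(1+s)\leq-\frac12$, so $|s|^2\geq|1+s|^2+2$. This contradicts
$|s|^n\leq|1+s|^n+1$. Hence $s_1=s(1+s)\in S$, which forces $|1+s|=1$. As
$|s_1|=|s|$, the same argument gives $|1+s_1|=1$. So $s_1$ is the complex conjugate
of $s$, that is, $s(1+s)=-s/(1+s)$. Then $s=-1\pm i$ and $|s|^n>2$, again a
contradiction.
\end{proof}

\end{document}
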